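\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PS}{\mathbf{PS}}
\newcommand{\MIL}{M_{\mathbf{IL}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Planar polynomial differential systems of arbitrary degree\\
and the total multiplicity of their invariant straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiplicity of an invariant line of a real polynomial system is the number of lines into which it can be split by real perturbations of the same degree. The greatest common divisor of certain comitants bounds it from above. We show, in every degree, that the bound is attained up to $9$ for real lines and up to $2$ for non-real lines, and that both numbers are optimal. Consequently the comitants characterize the systems of degree $n$ with total multiplicity $M$ for every $M$ if $n\le3$, for $M\le9$ if $n=4$, and for $M\le4$ if $n\ge5$. The characterization fails at $M=10$ in degree $4$ and at $M=5$ in every higher degree. We also give normal forms for total multiplicity four in every degree.
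\end{abstract}

\section{Introduction}

We study real differential systems
\begin{equation}\label{S}
(S)\qquad \frac{dx}{dt}=p(x,y),\qquad \frac{dy}{dt}=q(x,y),\qquad p,q\in\R[x,y],
\end{equation}
of degree $n=\max(\deg p,\deg q)\ge2$, together with their real and complex invariant straight lines. The line at infinity $l_\infty:Z=0$ is always counted among these lines.

\begin{notation}
$\PS_n$ is the class of systems \eqref{S} of degree $n$ such that $\gcd(p,q)=1$ and $l_\infty$ is not filled with singularities. For $n=2$ these are the standing assumptions of \cite{SV4}.
\end{notation}

\begin{definition}[\cite{SV4,SV5}]\label{def:M}
The \emph{multiplicity} $M(l)$ of an invariant line $l$ of $S\in\PS_n$ is the largest $m$ such that $S$ is a limit of real systems of degree $n$ with $m$ distinct invariant lines tending to $l$. The \emph{total multiplicity} is $\MIL=\sum_l M(l)$.
\end{definition}

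Schlomiuk and Vulpe \cite{SV4} divided the quadratic systems with $\MIL=4$ into 46 subclasses, described by representatives and by invariant conditions. Their proof uses the greatest common divisor $\HH$ of two comitants, for which $\MIL\le\deg\HH+1$. Equality is then confirmed, family by family, through a table of perturbations. Classifications of this kind now exist for quadratic systems with $\MIL\ge5$ \cite{SV5} and $\MIL=3$ \cite{BSV3}, and for cubic systems with $\MIL=9$, with $\MIL=8$ and for classes with $\MIL=7$ (see \cite{LV,BV,BSV7}).

In arbitrary degree, Christopher, Llibre and Pereira \cite{CLP} proved that several notions of multiplicity agree. Their perturbations may be complex, may have higher degree, and may tend to a polynomial multiple of the given field. Their result therefore does not compute $M(l)$. We know of no earlier general result on when the bound given by $\HH$ is attained.

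We solve the following two problems for every degree $n$.

\smallskip
I) Find normal forms for the systems with $\MIL=4$.

II) Find the largest $r$ such that, for each $M\le r$, the condition $\deg\HH=M-1$ characterizes the systems with $\MIL=M$.
\smallskip

The answers are in Theorem \ref{main}. In particular the value four, treated in \cite{SV4}, is exactly the limit up to which the comitant criterion holds in all degrees. Below the limits given by the theorem, the lines and their multiplicities are read off from $\HH$, and no perturbation has to be exhibited. We do not subdivide our normal forms according to the singular points on the lines, as \cite{SV4} does for $n=2$.

We regard a multiple line as a curvilinear scheme in the dual plane; compare the infinitesimal multiplicity of \cite{CLP} and the dual treatment of arrangements in \cite{FV}. We then approximate it by arrangements of distinct lines that carry equally many vector fields. Fields with prescribed multiple curves were studied, under genericity assumptions, in \cite{CLP,CLPW}.

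\section{Comitants and multiple invariant lines}

Let $F_n$ be the space of homogeneous vector fields $V$ of degree $n$ on $\C^3$, modulo multiples of the Euler field. It has dimension $(n+1)(n+3)$, and we put $F_n=0$ for $n<0$. Homogenizing $p$ and $q$ identifies $\PS_n$ with the set of real $V\in F_n$ that have isolated singularities in $\mathbb P_2(\C)$ and leave $l_\infty$ invariant. Such a field has $n^2+n+1$ singular points, and its restriction to an invariant line has $n+1$ zeros, both counted with multiplicity.

For a point $\omega$ and $w=(X,Y,Z)$ put
\[
T_\omega(w)=\det(\omega,w,V(w)).
\]
This form has degree $n+1$. A line through $\omega$ is invariant if and only if it divides $T_\omega$. If $T_\omega=0$, then $V$ is a polynomial multiple of the constant field $\omega$, so $T_\omega\ne0$ for $S\in\PS_n$. Since two invariant lines meet at a singular point, $S$ has finitely many invariant lines.

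\begin{notation}
Write
\[
\Gamma(\tau)=\det\big(w,V(w),V(w+\tau V(w))\big)=\sum_{j=1}^n\tau^jG_j(w).
\]
For the field of a system \eqref{S}, with third component zero, we have $G_j=Z\mathcal E_j$. Put
\[
\HH=\gcd(\mathcal E_1,\dots,\mathcal E_n),
\]
and let $m(l)$ be the exponent of the line $l$ in $Z\HH$.
\end{notation}

The $\mathcal E_j$ are affine comitants; for $n=2$ they are those of \cite{SV4}, up to constants. Adding $g$ times the Euler field to $V$ replaces $\Gamma(\tau)$ by $(1+\tau g)^n\Gamma(\tau/(1+\tau g))$. Hence $G_1$ and the ideal $(G_1,\dots,G_n)$ can be computed in any projective coordinates and any affine chart. The form $G_1$ has degree $3n$ and is the inflection, or extactic, polynomial. It is nonzero, because not all trajectories are straight.

\begin{definition}
A \emph{multiple line} of length $m$ on $l$ is a family of linear forms $\ell_\e$ modulo $\e^m$ with $l=\{\ell_0=0\}$, taken up to units and changes of parameter. For $m\ge2$ we require $\ell_0$ and $\ell_0'$ to be independent, and we call their common zero the \emph{centre}. The multiple line is \emph{invariant} if $V(\ell_\e)\in(\ell_\e,\e^m)$.
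\end{definition}

The next lemma is a version, for lines, of results in \cite{CLP,SV5}.

\begin{lemma}\label{lem:H}
Let $S\in\PS_n$.
\begin{itemize}
\item[(a)] $Z\HH=\prod l^{m(l)}$, the product being taken over the invariant lines. Moreover $\sum m(l)\le3n$ and $M(l)\le m(l)$.
\item[(b)] An invariant line $l$ carries exactly one invariant multiple line of each length $m\le m(l)$, and none of greater length. Also $m(l)$ is the exponent of $l$ in $G_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An invariant line divides every $G_j$. Conversely, if all $G_j$ vanish at a regular point, then the tangent line there is invariant. This gives the product formula. The inequalities follow from $\deg G_1=3n$ and from passing to the limit in the divisibility of the $G_j$ by distinct invariant lines.

(b) Choose a chart in which $l$ is $y=0$ and the origin is a general point of $l$. Let $(p,q)$ be the field in this chart. If $y=\alpha(\e)x+\beta(\e)$ is invariant, then $\alpha=q(0,\beta)/p(0,\beta)$. So we may take $\beta=\e$, which proves uniqueness. Along this family, the coefficients of the powers of $x$ in $q-\alpha p$ generate the same ideal of $\C\{\e\}$ as the $G_j(0,\e)$. This proves the first assertion.

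If $y^m\mid G_1$, the trajectory $y(x)$ through $(0,\e)$ satisfies $y''=O(\e^m)$. Hence its tangent line at $x=0$ is invariant modulo $\e^m$, and $m\le m(l)$.
\end{proof}

Given a multiple line of length $m\ge2$, choose a chart with origin at the centre in which it reads
\begin{equation}\label{jet}
y=\e x+f(\e),\qquad f=\e^k+c_{k+1}\e^{k+1}+\cdots,\qquad 2\le k\le m .
\end{equation}
The case $k=m$ is that of a pencil of lines through the centre. The chart can be chosen real if the data are real, and any other given line through the centre can be taken as $x=0$. Write $V=(P,Q)$ in this chart. Invariance means that $Q-\e P\equiv0\pmod{\e^m}$ along \eqref{jet}. We call the situation \emph{marked} if $x=0$ is invariant too.

\begin{lemma}\label{lem:nu}
Suppose that \eqref{jet} is invariant and $P(x,0)\ne0$. Put $\nu=\ord_xP(x,0)$. Then $\nu\ge1$ and $xQ-yP=y^kT_1$ for a polynomial $T_1$. Moreover:
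\begin{itemize}
\item[(a)] If $m>k$, then $\nu=k+\ord_xT_1(x,0)$. If in addition $m\ge2k$ or the situation is marked, then $T_1(0,0)=0$, so $\nu\ge k+1$.
\item[(b)] If the situation is marked, $k\ge3$, $m>2k$ and $c_{k+1}\ne0$, then $\nu\ge k+2$.
\item[(c)] If $k=3$ and $m\ge8$, then $\nu\ge6$. In the marked situation $\nu\ge7$, provided that $m\ge9$ or $f=\e^3$.
\item[(d)] If $f=\e^2$, then $\nu\ge m-1$. In the marked situation $\nu\ge2\lceil m/2\rceil-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The terms of order $\e$ give $P=xQ_y$ on $y=0$, so $\nu\ge1$. Along \eqref{jet} we have $x(Q-\e P)=xQ-yP+fP$. Working in $\C(x)[[\e]]=\C(x)[[y]]$, we obtain $y^k\mid xQ-yP$ and
\begin{equation}\label{Phi}
P\equiv-\Phi T_1\pmod{y^{m-k}},\qquad
\Phi=\frac{y^k}{f}=\frac{x^k\e^k}{f}+kx^{k-1}\e^{k-1}+O(\e^{2k-2}).
\end{equation}
Substitute $\e=y/x-y^k/x^{k+1}+O(y^{k+1})$. Modulo $y^k$, the series $\Phi$ is a polynomial, equal to $x^k$ on $y=0$ and to $ky^{k-1}$ on $x=0$. Its coefficient of $y^k$ is
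\begin{equation}\label{pole}
c_{k+1}x^{-1}+\text{const}\quad(k\ge3),\qquad -x^{-2}+c_3x^{-1}+\text{const}\quad(k=2).
\end{equation}
In the marked situation $x$ divides $P$ and $T_1$, and \eqref{Phi} also holds for the polynomials $P/x$ and $T_1/x$.

(a) The formula for $\nu$ and the marked case are now clear. For $m\ge2k$, compare \eqref{Phi} on $x=0$ with $P(0,y)=-y^{k-1}T_1(0,y)$. This gives $(k-1)T_1(0,0)=0$.

(b) By \eqref{pole}, the coefficient of $y^k$ in $\Phi T_1/x$ has a pole unless $T_1/x$ vanishes at the origin.

For (c) and (d), give $x,y,\e$ the weights $k-1,k,1$, and give a field the weight of $Q-\e P$. The term $x^\nu\partial_x$ has weight $(k-1)\nu+1$.

(c) For $f=\e^3$ we have $\Phi=x^3+3y^2-3y^4/x^3+O(y^5)$. Hence $x^3$ divides $T_1(x,0)$, and $x^4$ does in the marked situation. This proves (c) for $f=\e^3$.

For general $f$, the part $V_0$ of lowest weight of $V$ satisfies the invariance conditions for $f=\e^3$. Write $V_0=y^jV_1$ with $y\nmid V_1$. If $j<m$, then $V_1$ satisfies these conditions with length $m-j$, and $V_0$ has weight $3j+2\nu(V_1)+1$. By (a) and the case just proved, the weight of $V_0$ is at least $12$ when $m=8$, and at least $15$ when $m=9$ in the marked situation. It is also at most $2\nu+1$.

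(d) We may replace $V$ by its component of weight $\nu+1$. At $x=1$, $y=\e+\e^2$, the expression $Q-\e P$ is a polynomial in $\e$ of degree at most $\nu+1$. Its degree is at most $\nu$ if $\nu$ is even and $x\mid P$. It is nonzero, since a nonzero field cannot be tangent to all the tangents of a conic. Finally, it is divisible by $\e^m$.
\end{proof}

\section{Spaces of vector fields associated to configurations of lines}

\begin{notation}
A \emph{scheme of lines} $\Sigma$ is a finite union of multiple lines $\ell_{i,\e}$, of lengths $m_i$, on distinct lines $l_i$. It is a curvilinear subscheme of the dual plane, of length $N=\sum m_i$. Let $D_n(\Sigma)\subset F_n$ be the space of fields leaving it invariant, and let $d_n(\Sigma)=\dim D_n(\Sigma)$. The number of lines of $\Sigma$ through a point $\omega$ is
\[
\kappa(\omega)=\sum\kappa_i,\qquad \kappa_i=\min\big(m_i,\ord_\e\ell_{i,\e}(\omega)\big).
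\]
For an arrangement $\mathcal A$ of distinct lines put $\delta(\mathcal A)=\sum_\omega\binom{\kappa(\omega)-1}2$. Binomial coefficients $\binom a2$ with $a<2$ are zero. Finally, put
\[
\chi_n(N,\delta)=(n+1)(n+3-N)+\delta .
\]
\end{notation}

The space $D_n(\Sigma)$ is the kernel of a linear map that varies continuously with $\Sigma$ in the Hilbert scheme. Hence $d_n$ is upper semicontinuous. We shall also use the following fact: a form that vanishes on $\ell_\e=0$ modulo $\e^j$ is divisible by $\ell_0^j$.

\begin{lemma}\label{lem:bounds}
(a) Let $\Sigma^-$ be obtained from $\Sigma$ by lowering the length on $l$ by one. If the restrictions to $l$ of all $V\in D_n(\Sigma)$ vanish on a fixed divisor of degree $\nu$, then
\[
d_n(\Sigma)\le d_{n-1}(\Sigma^-)+\max(0,n+2-\nu).
\]
A component $\ell_{i,\e}$ with $l_i\ne l$, whose centre is not on $l$, forces a zero of order at least $m_i$ at $l\cap l_i$.

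(b) Let $\kappa=\kappa(\omega)\ge2$. Then $\prod l_i^{\kappa_i}$ divides $T_\omega$ for every $V\in D_n(\Sigma)$, and
\[
d_n(\Sigma)\le\tbinom{n-N+\kappa+2}2+\tbinom{n-\kappa+3}2 .
\]
For $n\ge\max(\kappa-3,N-\kappa-2)$ the right side equals $\chi_n\big(N,\binom{\kappa-1}2+\binom{N-\kappa}2\big)$.

(c) If $N\ge3$ and $\Sigma$ lies on a smooth conic of the dual plane, then $d_n(\Sigma)\le(n+1)\max(0,n+3-N)$ for $n\ge0$.
\end{lemma}

\begin{proof}
(a) The restrictions to $l$ lie in a space of dimension $n+2$. A field vanishing on $l$ is the product of the equation of $l$ and an element of $D_{n-1}(\Sigma^-)$. For the last assertion, the restriction vanishes modulo $\e^{m_i}$ at the point $l\cap\{\ell_{i,\e}=0\}$, which moves with nonzero velocity.

(b) On $\ell_{i,\e}=0$ both $w$ and $V(w)$ lie in $\ker\ell_{i,\e}$, so $T_\omega$ is a multiple of $\ell_{i,\e}(\omega)$ there. This proves the divisibility and bounds the rank of $V\mapsto T_\omega$ by the second binomial coefficient. The kernel consists of fields $h\omega$ with $\prod l_i^{m_i-\kappa_i}\mid h$, which gives the first one.

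(c) For $N=3$ use (b) with $\kappa=2$. In general, by Lemma \ref{lem:nu}(d), the restriction to $l_i$ has at least $m_i-1$ zeros at the centre. The other components force $N-m_i$ zeros at other points. Apply (a) with $\nu=N-1$ and use induction.
\end{proof}

If $N\in\{4,5\}$ and $\kappa(\omega)\le2$ for all $\omega$, then $\Sigma$ lies on a smooth conic. For $N=5$, a conic through $\Sigma$ cannot contain a line. For $N=4$, the conics through $\Sigma$ form a pencil with curvilinear base scheme $\Sigma$, and its general member is smooth.

We call an arrangement \emph{real} if it is invariant under complex conjugation.

\begin{lemma}\label{lem:split}
Let $V\in D_n(\Sigma)$ be real with isolated singularities, and let $N\le2n+3$. Suppose that $d_n(\Sigma)\le\chi_n(N,\delta)$ and that $\Sigma$ is a limit of real arrangements $\mathcal A_t$ with $\delta(\mathcal A_t)\ge\delta$. Then $V$ is a limit of real fields $V_t\in D_n(\mathcal A_t)$.
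\end{lemma}

\begin{proof}
Put $j=N-4-n$, so that $j<n$. For $V'\in D_j(\Sigma)$, the form $\det(w,V,V')$ has degree $N-3$ and is divisible by $\prod l_i^{m_i}$. It therefore vanishes. Since $V$ has isolated singularities, $V'$ is a polynomial multiple of $V$ modulo the Euler field, and so $V'=0$. By semicontinuity $d_j(\mathcal A_t)=0$.

Let $E(n)$ be the kernel of the normal component map
\[
T_{\mathbb P_2}(n-1)\longrightarrow\bigoplus_{l\in\mathcal A_t}\mathcal O_l(n).
\]
Then $E$ is the usual logarithmic bundle of rank two, with $c_1(E)=1-N$ and $H^0(E(n))=D_n(\mathcal A_t)$. At a point lying on $\kappa$ lines the cokernel has length $\sum_{i\ge0}\max(0,\kappa-2-i)=\binom{\kappa-1}2$. Hence $\chi(E(n))=\chi_n(N,\delta(\mathcal A_t))$. By Serre duality $h^2(E(n))=h^0(E(j))=0$.

It follows that $d_n(\mathcal A_t)\ge d_n(\Sigma)$, and therefore $D_n(\mathcal A_t)\to D_n(\Sigma)$. Approximate $V$ and take real parts.
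\end{proof}

In all our applications $N\le\min(10,3n)$, so the condition $N\le2n+3$ holds.

\section{The Main Theorem}

\begin{notation}
Let $W(\e)\ne0$ be a real polynomial of degree at most $3$. For $i=0,1$ define the field $\Theta_i=(P_i,Q_i)$ by
\[
\e P_i+Q_i\equiv(\e+x)^iW(\e)\pmod{\e^2+x\e+y},
\]
and put $\Theta_2=y\Theta_0-x\Theta_1$. A check on $W=1,\e,\e^2,\e^3$ shows that all three fields have degree at most $2$.

In Table 1, $a_j,b_j,e_j\in\R[x,y]$ have degree at most $j$, and $R_j\in\R[x]$ is monic of degree at most $j$. Moreover $C\ne0$ is a real binary cubic form and $c\in\R$.
\end{notation}

\begin{center}
\textbf{Table 1}\\[1mm]
\begin{tabular}{|c|l|l|}\hline
Form&$\dot x$&$\dot y$\\\hline
(N.1)&$R_3(x)\,a_{n-3}$&$b_n$\\
(N.2)&$R_2(x)\,a_{n-2}$&$y\,b_{n-1}$\\
(N.3)&$x(1+cx)\,a_{n-2}$&$y\,a_{n-2}+x\,b_{n-1}$\\
(N.4)&$x^2a_{n-2}$&$a_{n-2}+x\,b_{n-1}$\\
(N.5)&$R_2(x)\,a_{n-2}$&$x^2a_{n-2}+b_{n-1}$\\
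(N.6)&$x\,a_{n-1}-C_y\,b_{n-2}$&$y\,a_{n-1}+C_x\,b_{n-2}$\\\hline
(N.7)&\multicolumn{2}{l|}{$(\dot x,\dot y)=a_{n-2}\Theta_0+b_{n-2}\Theta_1+e_{n-2}\Theta_2$}\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{main}
Let $n\ge2$.

(i) Let $l$ be an invariant line of $S\in\PS_n$. If $l$ is real, then $\min(m(l),9)\le M(l)\le m(l)$. If $l$ is not real, then $\min(m(l),2)\le M(l)\le m(l)$, and $M(l)=m(l)$ when $n\le4$.

(ii) The numbers $9$ and $2$ are optimal. For the system
\begin{equation}\label{ex4}
\dot x=x^4,\qquad\dot y=1+4x^3y
\end{equation}
we have $\HH=X^{10}$, but the line $x=0$ has multiplicity $9$. For every $n\ge5$ the system
\begin{equation}\label{ex5}
\begin{gathered}
\dot x=xA+yB,\qquad\dot y=yA-xB,\\
A=x^3-3xy^2,\qquad B=x^2+y^2+(x^2+y^2)^2x^{n-5},
\end{gathered}
\end{equation}
has $\HH=(X^2+Y^2)^3$, but the lines $x\pm iy=0$ have multiplicity $2$.

(iii) Let $r(n)$ be the supremum of the integers $r$ such that, on $\PS_n$,
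\[
\MIL=M\iff\deg\HH=M-1\qquad\text{for all }M\le r .
\]
Then $r(2)=r(3)=\infty$, \ $r(4)=9$, and $r(n)=4$ for all $n\ge5$.

(iv) A system $S\in\PS_n$ has $\MIL=4$ if and only if $\deg\HH=3$. In this case a real affine transformation brings it to one of the forms of Table 1. Every system of $\PS_n$ of one of these forms has $\MIL\ge4$.
\end{theorem}

The upper bounds in (i) are Lemma \ref{lem:H}(a). The lower bounds are proved in \S\ref{real} and \S\ref{nonreal}, and the other parts in the remaining subsections.

\subsection{Real invariant lines}\label{real}

Put $m=\min(m(l),9)$ and assume $m\ge2$. Let $\Sigma_l$ be the invariant multiple line of length $m$ on $l$. It is real by uniqueness, and we write it as \eqref{jet} in a real chart. There are three positions.
\begin{itemize}
\item[(A)] $l=l_\infty$. We take $\Sigma=\Sigma_l$.
\item[(B)] $l$ is affine and the centre lies on $l_\infty$. We take $\Sigma=\Sigma_l\cup l_\infty$, with $l_\infty$ given by $x=0$ in the chart. This is the marked situation.
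\item[(C)] $l$ is affine and the centre is finite. We take $\Sigma=\Sigma_l\cup l_\infty$.
\end{itemize}
We verify the hypotheses of Lemma \ref{lem:split} with the values of $\delta$ in Table 2. In (B) and (C) our arrangements will contain $l_\infty$. In (A) they will consist of real lines, one of which can be moved to $l_\infty$ by a real projective map close to the identity. In all cases the perturbed fields are then real polynomial systems of degree $n$.

\begin{center}
\textbf{Table 2}\\[1mm]
\begin{tabular}{|c|l|c|l|c|}\hline
&Case&$n\ge$&Orders $\nu_j$&$\delta$\\\hline
(A)&$m\le2k-1$&$k-1$&&$\binom{k-1}2+\binom{m-k}2$\\
&$k=2$, $m\ge4$&$m-2$&$\nu_j=j-1$&$0$\\
&$k=3$, $m=6,7,8,9$&$3,3,5,5$&$\nu_6=\nu_7=4$, $\nu_8=\nu_9=6$&$3,5,6,8$\\
&$k=4$, $m=8,9$&$4,4$&$\nu_8=\nu_9=5$&$8,11$\\\hline
(B)&$m\le2k$&$k$&&$\binom k2+\binom{m-k}2$\\
&$k=2$, $m\ge5$&$m-2$&$\nu_j=2\lceil j/2\rceil-1$&$\lfloor m/2\rfloor$\\
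&$k=3,4$, $m=2k+1$, $c_{k+1}=0$&$k$&$\nu_m=k+1$&$k^2$\\
&$k=3,4$, $m=2k+1$, $c_{k+1}\ne0$&$k+1$&$\nu_m=k+2$&$k^2-1$\\
&$k=3$, $m=8,9$&$5,6$&$\nu_7=4$, $\nu_8=\nu_9=7$&$10,12$\\\hline
\end{tabular}
\end{center}

\subsubsection{The bound $d_n(\Sigma)\le\chi_n(N,\delta)$}

The scaling $(x,y)\mapsto(t^{k-1}x,t^ky)$ preserves $x=0$ and replaces $f$ by $f_t(\e)=t^{-k}f(t\e)$, which tends to $\e^k$ as $t\to0$. By semicontinuity, it suffices to bound $d_n$ for $f=\e^k$. We do so, except in the row with $c_{k+1}\ne0$, where we keep $f$.

The degree of $S$ satisfies the lower bound in the table. In the first row of each block this follows from $xQ-yP\ne0$. For $k=2$ it follows from Lemma \ref{lem:bounds}(c). In the other rows it follows from $\nu\le n+1$ and Lemma \ref{lem:nu}.

In the first row of each block the required inequality is Lemma \ref{lem:bounds}(b), applied at the centre. In the other rows, start from the length $m_0=2k-1$ in (A), or $m_0=2k$ in (B), and from the degree $n-m+m_0$. Here Lemma \ref{lem:bounds}(b) gives the bound in its form $\chi$.

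Now raise the length and the degree together, one step at a time. At length $j$ apply Lemma \ref{lem:bounds}(a), with the order $\nu_j$ supplied by Lemma \ref{lem:nu}. For the listed degrees all the numbers $n-m+j+2-\nu_j$ are nonnegative. Since
\begin{equation}\label{chi}
\chi_{n-1}(N-1,\delta)+(n+2-\nu)=\chi_n(N,\delta+N-1-\nu),
\end{equation}
each step adds $j-1-\nu_j$ to $\delta$ in (A), and $j-\nu_j$ in (B). This gives the last column.

In position (C) the restriction of $V$ to $l_\infty$ has a zero of order at least $m$, so $n-1\ge m-2$. The bounds for (A) hold in all degrees $\ge m-2$. Lemma \ref{lem:bounds}(a) for $l_\infty$, together with \eqref{chi}, gives the required inequality with the same $\delta$ as in (A). It therefore suffices to add $l_\infty$ to the arrangements constructed for (A).

\subsubsection{The arrangements in position (A)}

Take $f$ to be a polynomial and put $g=f_t+\sum_{0<i<k}s_i\e^i$. Let $\e_1,\dots,\e_m$ be distinct. If the $s_i$ and $\e_i$ stay bounded as $t\to0$, the lines
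\[
y=t\e_ix+t^kg(\e_i)
\]
tend to $\Sigma_l$. Some of these lines are concurrent exactly when the corresponding points $(\e_i,g(\e_i))$ are collinear. Two of them meet on $x=0$ exactly when the points have the same level $g(\e_i)$.

By the implicit function theorem, it suffices to find the required incidences at $t=0$, given by equations with independent differentials.

\smallskip
\textbf{Case $m\le2k-1$.} Choose $g$ with $k$ simple real zeros, one of them $0$. Take these zeros, and $m-k$ further points of the graph on a nearby real line through $(0,0)$.

\textbf{Case $k=2$.} Any distinct real $\e_i$ will do.

\textbf{Case $k=3$.} Take $g=f_t$. At $t=0$, three points are collinear if and only if their abscissas have sum zero.

For $m=7$ take $-3,\dots,3$, with the five triples $\{0,\pm j\}$ ($j=1,2,3$), $\{1,2,-3\}$ and $\{-1,-2,3\}$. The five linear equations are independent. Deleting the point $3$ leaves three triples, which settles $m=6$.

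For $m=9$ take $\e_i=i-11/3$ for $0\le i\le8$, with the index triples
\[
038,\quad047,\quad056,\quad128,\quad137,\quad146,\quad236,\quad245 .
\]
These eight equations force all the differences $\e_{i+1}-\e_i$ to be equal. Their solution space is thus one-dimensional, so they are independent. Deleting $\e_8$ leaves six triples, which settles $m=8$.

\textbf{Case $k=4$.} Take $g=f_t+s_2\e^2$. At $t=0$, four points are collinear if and only if their abscissas have sum $0$ and sum of squares $-2s_2$. Three points are collinear if and only if this holds after adjoining the negative of their sum. Take $s_2=-24$ and the nine abscissas $0,\pm a,\pm b,\pm c,\pm d$, where
\[
a=2\sqrt5,\qquad b=2,\qquad c=-3-\sqrt5,\qquad d=3-\sqrt5 .
\]
The sets $\{\pm a,\pm b\}$, $\pm\{0,a,c,d\}$ and $\pm\{b,c,-d\}$ are collinear, so $\delta\ge11$.

The eight equations are invariant under $\e\mapsto-\e$, so their differential splits into two parts. For symmetric variations the equations reduce to
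\[
s_2=-a^2-b^2,\quad c+d=-a,\quad(c-d)^2=a^2+4b^2,\quad b(3b+c-d)=0,
\]
and these have rank four since $ab\ne0$. For the other variations, opposite points move by the same amount and $0$ moves by $v'$. The differentials are proportional to
\[
a'+b',\quad v'+a'+c'+d',\quad aa'+cc'+dd',\quad-2b'+(c-4)c'-(d+4)d' .
\]
They are independent because $-c(d+4)-d(c-4)=32\ne0$. This settles $m=9$. Deleting $b$ gives $\delta\ge8$ for $m=8$.

\subsubsection{The arrangements in position (B)}

\textbf{Cases $m\le2k$ and $k=2$.} Choose $g$ and real levels that it takes at $k$ distinct real points. Fill these levels one after another.

\smallskip
\textbf{Case $m=2k+1$, $k=3,4$.} Take the point $(0,0)$ and the two full levels $g=\eta$ and $g=\rho\eta$. Here $\eta\neq0$, the coefficients $s_i$ are small, and $\rho$ is close to $\rho_0=e^{2\pi i/(k-1)}$. With $x=0$, these levels contribute $k(k-1)$ to $\delta$.

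Let $a_1,\dots,a_k$ be the points of the first level, and put
\[
h(\e)=g(\rho\e)-\rho g(\e).
\]
If $h(a_i)=0$, then $\rho a_i$ lies on the second level, and the points with abscissas $0,a_i,\rho a_i$ are collinear.

Denote by $\sigma$ the coefficient of $\e^{k+1}$ in $g$, whose value so far is $tc_{k+1}$. At $t=s_2=\dots=s_{k-1}=0$ and $\rho=\rho_0$ we have $h=0$, for every $s_1$. There the derivatives of $h$ with respect to $s_2,\dots,s_{k-1},\rho,\sigma$ are nonzero multiples of $\e^2,\dots,\e^{k+1}$, in this order. By Vandermonde's determinant, any $k-1$ of the equations $h(a_i)=0$ can be solved for $s_2,\dots,s_{k-1},\rho$. This gives $\delta\ge k^2-1$.

If $c_{k+1}=0$, let $\sigma$ vary too and solve all $k$ equations. They depend on $t$ only through terms of order $t^2$, so $\sigma=O(t^2)$. Hence $t^kg(\e/t)$ still tends to $f$, and we obtain $\delta\ge k^2$.

These solutions can be taken real. For $k=3$ take $\eta=1$ and $s_1$ real. When only two equations are imposed, use the two non-real points $a_1,a_2$. For $k=4$ start from $s_1=0$ and $\eta=\rho_0$. Conjugation then interchanges the two levels and permutes the four transversal lines, whose slopes are $\pm1,\pm i$. When only three equations are imposed, omit the slope $-1$. In each case the solution set is smooth, submerses onto the $t$-line, and is preserved by conjugation, which fixes the initial point. It therefore has real points for all small real $t$.

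\smallskip
\textbf{Case $k=3$, $m=8,9$.} The property of being a limit of real arrangements with a given lower bound for $\delta$ is closed. We may therefore assume $c_4\ne0$.

Use the seven points just constructed, with $h(a_1)=h(a_2)=0$ and with $s_1$ as a free parameter. The line joining the third points of the two levels meets level zero at a real abscissa $\xi$, and $\xi=0$ when $t=0$. Require $\xi$ to be a zero of $g(\e)/\e$. At $t=0$ this equation reads $s_1=0$, so it can be solved for $s_1$.

We have $\xi\ne0$ for small $t\ne0$. Otherwise $h$ would vanish at $a_1,a_2,a_3$ and doubly at $0$. Then $t^3h(\e/t)$ would have five zeros tending to $0$, whereas its limit is $f(-\e)+f(\e)=2c_4\e^4+\cdots$.

The new point $(\xi,0)$ lies on the third transversal and has the same level as $(0,0)$. Thus $\delta\ge10$ for $m=8$.

For $m=9$ add the third small zero of $g$, which raises $\delta$ by $2$. If this zero coincides with $0$ or $\xi$, first add to $g$ a sufficiently small real multiple of $\prod_{i=1}^8(\e-\e_i)$. This keeps the eight points on the graph and separates the third zero from them.

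This proves (i) for real lines.

\subsection{Non-real invariant lines}\label{nonreal}

We must split the invariant multiple line $\Sigma_l$ of length $m$ when $m=2$, and also when $m\ge3$ and $n\le4$. Put $\Sigma=\Sigma_l\cup\overline\Sigma_l\cup l_\infty$. Let $o$ be the centre of $\Sigma_l$, and let $\omega=l\cap\bar l$, which is a real point.

A \emph{double pencil} consists of $\kappa$ lines through one point and $N-\kappa+1\le\kappa$ lines through another, with one line in common. Suppose that $\Sigma$ has $\kappa$ lines through some point and is a limit of real double pencils with this $\kappa$. Then $n\ge\kappa-1$, so Lemmas \ref{lem:bounds}(b) and \ref{lem:split} apply.

\subsubsection{The case $o=\omega$}

If $\omega\notin l_\infty$, the restriction to $l_\infty$ gives $2m\le n+1$, so $m=k=2$. Whenever $m=k$, splitting inside the pencil through $\omega$ gives real double pencils.

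It remains to consider $\omega\in l_\infty$ and $m>k$. Here $\kappa(\omega)=2k+1\le n+1$, so $k=2$ and $n=4$.

We claim that $m\le4$. In the chart \eqref{jet}, $T_1$ is a cubic form with $T_1(1,0)\ne0$, so $\nu=5$. Suppose $m\ge5$. By \eqref{Phi} and \eqref{pole}, $P$ has order three and contains a term $\gamma xy^2$ with $\gamma\neq0$, while its other cubic terms are multiples of $y^3$. Since $xQ-yP$ has order five, the cubic part of $V$ is $\gamma y^2(x,y)$. The restriction of $V$ to $\bar l$ then has a zero of order three at $\omega$. By conjugation this order is five, a contradiction.

Now choose two real points of $l_\infty$ close to $\omega$ and different from it. Through each of them pass two lines \eqref{jet} with small $\e$. Take both lines through the first point and $m-2$ through the second. With their conjugates and $l_\infty$, they form a real double pencil with $\kappa=5$.

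\subsubsection{The case $o\ne\omega$}

The restriction to $l$ has at least $m$ zeros at $\omega$ and $\nu$ zeros at $o$. Hence
\begin{equation}\label{mnu}
m+\nu\le n+1 .
\end{equation}

\textbf{Subcase $o\in l_\infty$.} If $k<m$, then $m\ge3$, and $\nu\ge3$ by Lemma \ref{lem:nu}(a). This contradicts \eqref{mnu}. So $k=m$, and splitting inside the pencils through $o$ and $\bar o$ gives real double pencils.

\textbf{Subcase $o,\omega\notin l_\infty$.} Again $2m\le n+1$, so $m=2$. All $\kappa$ are at most $2$, so Lemma \ref{lem:bounds}(c) applies. Any real splitting works, with $\delta=0$.

\textbf{Subcase $\omega\in l_\infty$.} Take the lines of the family $\ell_\e$ through $m$ real points of $l_\infty$ close to $\omega$, together with their conjugates and $l_\infty$. If $k=m$, use the pencil through $o$ as the family. For $m=2$ we obtain a real double pencil. Let $m\ge3$.

Suppose first that $k=m$. Send the line $o\bar o$ to infinity and use coordinates $u$, $v=\bar u$ in which $l$ is $v=0$ and $l_\infty$ is $u=v$. For a field in $D_m(\Sigma_l\cup\overline\Sigma_l)$, Lemma \ref{lem:bounds}(b) gives $u^m\mid\dot u$ and $v^m\mid\dot v$. Its part of degree $m+1$ is radial, and so vanishes. Hence
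\[
D_m(\Sigma_l\cup\overline\Sigma_l)=\langle u^m\partial_u,\ v^m\partial_v\rangle .
\]
If $n=m$, then $V$ is a real multiple of $u^m\partial_u+v^m\partial_v$. We perturb it to $g(u)\partial_u+g(v)\partial_v$, where $g$ is real and monic of degree $m$, with small simple zeros.

By \eqref{mnu} and Lemma \ref{lem:nu}(a), only the case $n=4$, $m=3$ remains. Restriction to $l_\infty$ gives
\[
d_4(\Sigma)\le d_3(\Sigma_l\cup\overline\Sigma_l)+3 .
\]
For $k=3$ the right side is $5$, and our arrangement has $\delta\ge5$. For $k=2$, a cubic field leaving $\Sigma_l\cup\overline\Sigma_l$ invariant has five zeros on $l$, so it vanishes on $l$. Lemma \ref{lem:bounds}(c), applied to the remaining scheme of length five, shows that the field is zero. The right side is then $3$, and our arrangement has $\delta\ge3$. Since $\chi_4(7,\delta)=\delta$, Lemma \ref{lem:split} applies in both cases. This completes the proof of (i).

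\subsection{Systems for which the bound is not attained}

\subsubsection{The systems \eqref{ex5}}

With $u=x+iy$ and $v=x-iy$ the system reads
\[
\dot u=u(A-iB),\qquad\dot v=v(A+iB),\qquad A=\tfrac12(u^3+v^3),\quad B=uv(1+uv\,x^{n-5}).
\]
The two components are coprime. The part of top degree is $(x^2+y^2)^2x^{n-5}(y,-x)$, and its inflection polynomial is nonzero. Thus the system lies in $\PS_n$ and $m(l_\infty)=1$.

On $v=0$ we have $\dot u=u^4/2$, so the origin is the only finite singular point on $uv=0$. Every invariant affine line therefore passes through the origin. Since
\begin{equation}\label{T0}
xq-yp=-(x^2+y^2)B,
\end{equation}
the only such lines are $l:v=0$ and $\bar l$. On $v=\e u+a\e^2+b\e^3$ we find
\[
\dot v-\e\dot u=\big(\tfrac a2+2i\big)u^3\e^2+\big(3iau^2+\tfrac b2u^3+2iu^5(u/2)^{n-5}\big)\e^3+O(\e^4).
\]
The first coefficient vanishes for $a=-4i$, and then the second is nonzero for every $b$. By Lemma \ref{lem:H}, $m(l)=3$ and $\HH=(X^2+Y^2)^3$.

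Suppose that nearby real systems have distinct invariant lines $l_1,l_2,l_3\to l$. All intersection points of the six lines $l_i,\bar l_i$ tend to the origin. Indeed, a limit of $l_i\cap l_j$ is a singular point $\omega\in l$ with $v^2\mid T_\omega$, and the point at infinity of $l$ does not have this property. Moreover $l_1,l_2,l_3$ are not concurrent, because $v^3$ does not divide \eqref{T0}.

Each $l_i$ contains at most four singular points near the origin, but it meets five other lines there. So each $l_i$ passes through a point lying on at least three of the six lines.

Suppose that all such points are real. The lines through any one of them are then $l_i,l_j,\bar l_i,\bar l_j$ for some $i\ne j$. Since each $l_i$ has only one real point, this would partition $\{1,2,3\}$ into pairs, which is impossible. Hence some non-real point $\omega$ lies on three of the lines, and so does $\bar\omega$.

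Parametrize the real line $\omega\bar\omega$ by $w_0+\tau e$, with $w_0$ the midpoint and $e$ a real unit vector. The polynomial $\det(w-\omega,V(w))$ vanishes to order at least three at $\omega$, and similarly for $\bar\omega$. Therefore $\det(e,V(w_0+\tau e))$ has two distinct multiple zeros, both tending to $0$. By \eqref{T0}, along a subsequence this polynomial tends to $-\tau^3+O(\tau^4)$. This contradicts Hurwitz's theorem. By (i), $M(l)=M(\bar l)=2$, so $\MIL=5$.

\subsubsection{The system \eqref{ex4}}

Systems of this kind come from the work of \c Sub\u a and Vacara\c s \cite{SuV}, who proved that $10$ is the largest algebraic multiplicity of an affine line in degree four. Here $G_1=12X^{10}YZ$ and the line $Y=0$ is not invariant. Thus $\HH=X^{10}$. The singular points are $[1:0:0]$, which is simple, and $o=[0:1:0]$, which therefore has multiplicity $20$. The restriction to $X=0$ has five zeros at $o$, and the restriction to $l_\infty$ has four. Also $T_o=\pm X^4Z$.

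Suppose that nearby quartic systems, real or complex, have ten distinct invariant lines tending to $X=0$. Together with $l_\infty$ they form an arrangement of eleven lines, all of whose vertices tend to $o$. The curve $G_1=0$ consists of these lines and a line $l'$ tending to $Y=0$. The line $l'$ stays away from $o$. It is not invariant, since its limit is not.

\smallskip
\emph{The singular points near $o$ are nondegenerate vertices.} This is a local form of a property of reduced convex foliations \cite{BM}. Put such a point at the origin. Let $\mu$ be the order of $V$ there, and let $\kappa$ be the number of the eleven lines through it. With $T=\det(w,V)$ and $U=DV\cdot V$ we have $G_1=\det(V,U)$ and
\[
G_1\,w=V(T)\,V-T\,U .
\]
Hence $\kappa=\ord G_1\ge\ord T+2\mu-2\ge\kappa+2\mu-2$. It follows that $\mu=1$ and $\kappa=\ord T\ge2$. If $\kappa\ge3$, the linear part of $V$ is a nonzero scalar. If $\kappa=2$, the quadratic part of $G_1$ is $\det DV(0)$ times that of $T$, so $\det DV(0)\ne0$.

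\smallskip
The arrangement thus has $20$ vertices: five on each affine line and four on $l_\infty$. Let $t_\kappa$ be the number of vertices lying on exactly $\kappa$ lines. Since $T_o=\pm X^4Z$, we have $\kappa\le5$, and every five-fold vertex lies on $l_\infty$. The equations
\[
\sum t_\kappa=20,\qquad\sum\kappa t_\kappa=54,\qquad\sum\tbinom\kappa2t_\kappa=55
\]
give $t_3+2t_4+3t_5=14$ and $t_4+3t_5=7$. There are three possibilities for $(t_5,t_4,t_3)$.

\textbf{1)} $(0,7,0)$. On an affine line, the five numbers $\kappa-1$ are odd and have sum $10$. This is impossible.

\textbf{2)} $(1,4,3)$. Each of the six lines missing the five-fold vertex has its five vertices on the five lines through that vertex. So these six lines have, among themselves, four triple points and three double points. They are the sides of a complete quadrangle. The line $l_\infty$ meets them in only three points, so it groups them as $2+2+2$ or as $3+2+1$. In the first case the three diagonal points are collinear, which is impossible over $\C$. In the second case $l_\infty$ joins a vertex of the quadrangle to a diagonal point and is therefore a side, which is also impossible.

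\textbf{3)} $(2,1,6)$. After an affine change of coordinates, eight of the lines are $x=a_i$ and $y=b_i$, $1\le i\le4$. The system is then $\dot x=\alpha\prod(x-a_i)$, $\dot y=\beta\prod(y-b_i)$. Each of the two remaining affine lines has only five vertices, so it passes through four points of this grid. They cross at the four-fold vertex, which is a grid point.

We may take these two lines to be $y=x$ and $y=\rho x$, with $\rho\ne1$. Then $\{a_i\}=\{b_i\}$ contains $0$ and is stable under multiplication by $\rho$. Hence $\rho^3=1$, and after rescaling the system is
\[
\dot x=x^4-x,\qquad\dot y=y^4-y .
\]
This system has a twelfth invariant line, $y=\rho^2x$, which must be $l'$. This is a contradiction.

\smallskip
By (i), the line $x=0$ has multiplicity $9$, so $\MIL=10$. This proves (ii).

\subsection{The range of the comitant criterion}

By Lemma \ref{lem:H}, $\MIL\le\deg\HH+1$. So $r(n)+1$ is the least value of $\MIL$ among the systems for which this inequality is strict.

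For $n\le3$ there are no such systems, by (i) and the bound $m(l)\le3n\le9$. For $n\ge5$, part (i) shows that any such system has $\MIL\ge5$, and \eqref{ex5} attains this value.

For $n=4$, any such system has a real line $l$ with $m(l)\ge10$ and $M(l)\ge9$. We show that it has a second invariant line. Write the multiple line of length $10$ on $l$ as \eqref{jet}. Block (A) of Table 2 excludes $k=2,3$, and $k\le5$ since $\deg(xQ-yP)\le5$. Thus $10\ge2k$, and Lemma \ref{lem:nu}(a) gives $T_1(0,0)=0$ and $T_1(x,0)\ne0$. Hence $k=4$ and $T_1=0$ is a second invariant line. So $\MIL\ge10$, and \eqref{ex4} attains this value. This proves (iii) and the first assertion of (iv).

\subsection{Normal forms for total multiplicity four}

If $\MIL=4$, the invariant multiple lines form a real scheme $\Sigma$ of length $4$ containing $l_\infty$. We compute $D_n(\Sigma)$ for every such scheme. This also proves the last assertion of (iv), since $\deg\HH\ge3$ implies $\MIL\ge4$ by (i).

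Let $\kappa$ be the maximum of $\kappa(\omega)$. If $\kappa\ge3$, it is attained at a unique point $\omega$, which is therefore real. The invariance of the lines of $\Sigma$ through $\omega$ is equivalent to the divisibility in Lemma \ref{lem:bounds}(b).

\smallskip
\textbf{Case $\kappa\ge3$, $\omega\in l_\infty$.} Take $\omega=[0:1:0]$. Then $T_\omega=\pm Z^{n+1}p(X/Z,Y/Z)$, and the divisibility reads $p=R_{\kappa-1}(x)\,a_{n+1-\kappa}$. For $\kappa=4$ this is (N.1). For $\kappa=3$ write $a=a_{n-2}$. One further condition remains, and there are four possibilities.
\begin{itemize}
\item There is a line missing $\omega$. Taking it as $y=0$, we get (N.2).
\item A simple root $x=0$ of $R_2$ carries a double line, which we take as $x=\e y$. With $p=x(1+cx)a$, the condition is $q(0,y)=y\,a(0,y)$. This is (N.3).
\item The double root of $R_2=x^2$ carries a triple line, which we take as $x=\e+\e^2y$. The condition is $q(0,y)=a(0,y)$. This is (N.4).
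\item The line $l_\infty$ has length $j+1$, where $j=3-\deg R_2$. We take this multiple line as $Z=\e X-\e^jY$. The terms of order $\e^j$ say that $q$ and $x^2a$ have the same part of degree $n$. This is (N.5).
\end{itemize}

\textbf{Case $\kappa=3$, $\omega\notin l_\infty$.} Take $\omega$ as the origin. The condition is $xq-yp=3C\,b_{n-2}$, where $C$ is the product of the three lines. Subtracting $b_{n-2}(-C_y,C_x)$ leaves a multiple of the radial field. This is (N.6).

\textbf{Case $\kappa=2$.} Here $\Sigma$ lies on a smooth real conic of the dual plane passing through the real point $l_\infty$. In suitable real affine coordinates this conic consists of the lines $\e^2+x\e+y=0$, with $\e=\infty$ corresponding to $l_\infty$. Then $\Sigma$ consists of $l_\infty$ and the three roots of a polynomial $W$, where a drop in degree stands for roots at infinity.

If these roots are finite, the fields $\Theta_i$ lie in $D_2(\Sigma)$ by their definition. The general case follows by continuity in $W$. Since $\det(\Theta_0,\Theta_1)$ is, up to sign, the resultant of $W$ and $\e^2+x\e+y$, it is nonzero. So the only relations among the $\Theta_i$ are the multiples of $\Theta_2-y\Theta_0+x\Theta_1=0$. The fields (N.7) therefore form a space of dimension
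\[
3\tbinom n2-\tbinom{n-1}2=n^2-1 .
\]
By Lemma \ref{lem:bounds}(c), they span $D_n(\Sigma)$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
For complex systems and complex perturbations, the argument of \S\ref{real} applies to every invariant line and gives $M(l)\ge\min(m(l),9)$. The system \eqref{ex4} shows that $9$ remains optimal in that setting. The obstruction in \eqref{ex5} is thus due solely to the reality of the perturbations. We do not give a formula for $M(l)$ beyond the thresholds of Theorem \ref{main}(i).
\end{remark}

\begin{thebibliography}{99}
\bibitem{BM} S. Bedrouni, D. Mar\'in, Tissus plats et feuilletages homog\`enes sur $\mathbb P^2_{\C}$, Bull. Soc. Math. France 146 (2018).
\bibitem{BSV7} C. Bujac, D. Schlomiuk, N. Vulpe, Cubic differential systems with invariant straight lines of total multiplicity seven and four real distinct infinite singularities, Electron. J. Differential Equations 2021, No. 83, 1--110.
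\bibitem{BSV3} C. Bujac, D. Schlomiuk, N. Vulpe, On the family $\mathbf{QSL}_3$ of quadratic systems with invariant lines of total multiplicity exactly 3, Prepublicaci\'o 2/2023, Universitat Aut\`onoma de Barcelona.
\bibitem{BV} C. Bujac, N. Vulpe, Classification of cubic differential systems with invariant straight lines of total multiplicity eight and two distinct infinite singularities, Electron. J. Qual. Theory Differ. Equ. 2015, No. 74, 1--38.
\bibitem{CLPW} C. Christopher, J. Llibre, C. Pantazi, S. Walcher, Inverse problems for multiple invariant curves, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007).
\bibitem{CLP} C. Christopher, J. Llibre, J. V. Pereira, Multiplicity of invariant algebraic curves in polynomial vector fields, Pacific J. Math. 229 (2007), 63--117.
\bibitem{FV} D. Faenzi, J. Vall\`es, Logarithmic bundles and line arrangements, an approach via the standard construction, arXiv:1209.4934.
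\bibitem{LV} J. Llibre, N. Vulpe, Planar cubic polynomial differential systems with the maximum number of invariant straight lines, Rocky Mountain J. Math. 36 (2006).
\bibitem{SV4} D. Schlomiuk, N. Vulpe, Planar quadratic differential systems with invariant straight lines of the total multiplicity 4, arXiv:math/0405319.
\bibitem{SV5} D. Schlomiuk, N. Vulpe, Planar quadratic vector fields with invariant lines of total multiplicity at least five, arXiv:math/0405094.
\bibitem{SuV} A. \c Sub\u a, O. Vacara\c s, Quartic differential systems with an invariant straight line of maximal multiplicity, Bul. Acad. \c Stiin\c te Repub. Mold. Mat. 2018, no. 1, 76--91.
\end{thebibliography}
\end{document}
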